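\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Planar Embedding of Okamura-Seymour Quasimetrics in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{Okamura-Seymour quasimetric} is the matrix of distances between $k$ terminals on the outer face of an edge-weighted planar digraph. Le, Tierno and Yang recently showed how to construct such a digraph from the matrix in polynomial time. Their algorithm uses the ellipsoid method, has a running time exponent of about $15$, and outputs $O(k^6)$ vertices.

We solve this problem in $O(k^2)$ time, which is linear in the size of the input. Our algorithm is deterministic and combinatorial. It finds the boundary ordering itself, rejects matrices that have no embedding, and outputs a digraph with $3k(k-1)$ edges. Some inputs require $k(k-1)$ edges, so both the time and the size are optimal up to constant factors.

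We also allow infinite distances. In that case the running time is $O(k^2)$ if the ordering is given and $O(k^3\log k)$ otherwise. As an application, every planar digraph with $k$ terminals on one face has an exact planar emulator of size $O(k^2)$.
\end{abstract}

\section{Introduction}

\paragraph{Planar metrics} are the distances between chosen vertices of edge-weighted planar graphs. Planar graphs can be recognized and embedded in linear time~\cite{HT74}, but recognizing planar metrics was recently shown to be NP-hard~\cite{DKK26}. An important tractable case is that of Okamura-Seymour metrics, in which all chosen vertices lie on the outer face. These metrics have a four-point characterization~\cite{HLST88,CO20}. Chang and Ophelders~\cite{CO20} embed every such metric on $k$ points in one fixed planar graph of size $O(k^2)$, and Chen, Pylyavskyy and Tan~\cite{CPT26} find embeddings with the fewest edges.

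\paragraph{Okamura-Seymour quasimetrics} are the directed counterpart. Let $T$ be a set of $k\ge2$ terminals. A \emph{distance matrix} is a function $\delta:T\times T\to\mathbb R_{\ge0}\cup\{\infty\}$ with zero diagonal. It is \emph{finite} if no entry is $\infty$. A \emph{planar embedding} of $\delta$ is a digraph $G$ with nonnegative edge weights, drawn without crossings in a disk, that has $T$ on the boundary and satisfies $\delta_G(s,t)=\delta(s,t)$ for all $s,t\in T$. The embedding \emph{follows} the cyclic ordering $\sigma$ in which $T$ appears on the boundary. We call $\delta$ an \emph{Okamura-Seymour (OS) quasimetric} if it has a planar embedding.

Chen and Tan~\cite{CT25} characterized OS quasimetrics by a Monge property, gave a polynomial-time test, and proved that $O(k^6)$ vertices suffice. They also showed that, unlike in the undirected case, no single graph with a fixed system of shortest paths works for all inputs. Le, Tierno and Yang~\cite{LTY26} made the existence proof algorithmic. For distances in $\{0,\dots,W\}$ they find an embedding in time $\mathrm{poly}(k,\log W)$, with an exponent of about $15$. To our knowledge these are the best previous bounds. The input has only $k^2$ entries, which suggests the following problem.

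\begin{problem}\label{prob}
Recognize and embed Okamura-Seymour quasimetrics in time linear in the size of the distance matrix.
\end{problem}

Our main result solves Problem~\ref{prob} for all finite matrices, which includes the setting of~\cite[Theorem 1]{LTY26}.

\begin{theorem}\label{thm:main}
Given a finite distance matrix $\delta$ on $k$ terminals, we can decide in $O(k^2)$ time whether $\delta$ is an OS quasimetric. If it is, we can construct in the same time a planar embedding with $k^2+\binom k2$ vertices, $3k(k-1)$ edges and maximum degree at most $4$. If the distances lie in $\{0,\dots,W\}$, so do the edge weights.
\end{theorem}

All our algorithms are deterministic, and they only add, subtract and compare distances, at unit cost. For integer inputs every number involved has $O(\log (kW+k))$ bits. A dimension count, given in Appendix~\ref{app}, shows that the number of edges is within a factor $3$ of optimal in the worst case. Hence the running time is optimal as well.

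\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is a finite integer OS quasimetric on $k$ terminals such that every digraph realizing it, planar or not, has at least $k(k-1)$ edges.
\end{theorem}

Digraphs need not be strongly connected, so infinite distances arise naturally. Our technique extends to them.

\begin{theorem}\label{thm:inf}
Let $\delta$ be a distance matrix on $k$ terminals, possibly with infinite entries.
\begin{enumerate}
\item Given an ordering $\sigma$, in $O(k^2)$ time we can construct a planar embedding following $\sigma$ or report that there is none.
\item In $O(k^3\log k)$ time we can construct a planar embedding or report that there is none.
\end{enumerate}
In both cases the embedding has fewer than $\frac32k^2$ vertices and at most $3k(k-1)$ edges.
\end{theorem}

One case of Problem~\ref{prob} thus remains open: we do not obtain $O(k^2)$ time when some distances are infinite and no ordering is given.

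\subsection{An application: exact emulators for planar digraphs}

An \emph{exact emulator} of a graph is another graph with the same distances between terminals. For undirected planar graphs, planar emulators of size $O(k^2)$ are known when the terminals lie on one face~\cite{CO20}, and of size $O(f^2k^2)$ when they lie on $f$ faces~\cite{LTZ25}. For digraphs with terminals on one face, we improve the $O(k^6)$ bound of~\cite{CT25} to match the undirected case.

\begin{theorem}\label{thm:emulator}
Given an $n$-vertex planar digraph with nonnegative weights, drawn in a disk with $k$ terminals on the boundary, we can construct in $O((n+k^2)\log n)$ time an exact planar emulator of size $O(k^2)$ with the same boundary ordering.
\end{theorem}

Le, Tierno and Yang applied their embedding to distributed approximate shortest paths. We do not revisit that problem, for which Senge~\cite{Sen26} has since announced an exact $\tilde O(D)$-round algorithm.

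\subsection{Technical ideas: Proof overview of Theorem~\ref{thm:main}}

Place the terminals on a circle in the order $\sigma$, and let $ab$ be the closed chord from $a$ to $b$. Two chords \emph{meet} if they intersect. They \emph{cross} if, in addition, their four endpoints are distinct. We call $\sigma$ \emph{valid} for $\delta$ if it has the Monge property
\begin{equation}\label{eq:monge}
\delta(a,b)+\delta(s,t)\ \ge\ \delta(a,t)+\delta(s,b)\qquad\text{whenever $ab$ and $st$ meet.}
\end{equation}
For chords with a common endpoint, \eqref{eq:monge} is trivial or is a triangle inequality, and every triangle inequality occurs in this way. If an embedding follows $\sigma$, then $\sigma$ is valid: the two shortest paths share a vertex, where we can exchange their suffixes. The converse is the theorem of Chen and Tan. Our construction gives a new proof of it.

\paragraph{Previous path drawing.} The constructions of~\cite{CT25,LTY26} draw a separate curve for each of the $\Theta(k^2)$ terminal pairs, one after another. In~\cite{LTY26}, each curve is advanced face by face, and every step is certified by a linear program with exponentially many constraints.

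\paragraph{Our ideas.} We draw one curve per source and one vertical column per target. The path from $s$ to $t$ follows curve $s$ to column $t$ and then descends. Such one-turn paths are familiar from grid realizations of Monge matrices, as in~\cite{CO20}. The difficulty in digraphs is that the curves going left and those going right must share the plane without creating shortcuts.

We let the distances determine the drawing. Fix a root terminal $r$, and let curve $a$ pass column $x$ at depth
\begin{equation}\label{eq:gamma}
\gamma(a,x)=\delta(a,r)+\delta(r,x)-\delta(a,x).
\end{equation}
This is a directed version of the Gromov product, or Farris transform. The Monge property makes any two curves cross exactly once, so the drawing has size $O(k^2)$. Moving along a curve is free, and descending costs the change in depth. Consider how far a walk lies below curve $s$. The Monge property says that free moves never increase this amount, which rules out shortcuts.

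To find the ordering, we start from the known connection between symmetric Monge (Kalmanson) matrices and Robinson matrices~\cite{CFT96,DRW98}. Applied to $\gamma+\gamma^{\mathsf T}$, it gives a PQ-tree that contains every valid ordering. Symmetrization loses information, so the tree may also contain invalid orderings. We recover the missing information with one sort per P-node and two inequalities per tree edge.

\section{A Quadratic Time Algorithm for a Given Ordering}\label{sec:given}

In this section $\delta$ is finite, and $T=\{1,\dots,k\}$ is numbered according to $\sigma$. We prove the following.

\begin{theorem}\label{thm:given}
In $O(k^2)$ time we can decide whether $\sigma$ is valid and, if it is, construct a planar embedding following $\sigma$ with the properties in Theorem~\ref{thm:main}. No edge weight exceeds the largest entry of $\delta$.
\end{theorem}

\subsection{The Setup}

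Take $r=k$ as the root, and let the index $0$ also denote $r$. Define $\gamma$ by~\eqref{eq:gamma}. It vanishes when either argument is $r$. For $1\le i\le j\le k-1$, let
\begin{equation}\label{eq:mu}
\mu^+(i,j)=\gamma(i,j)-\gamma(i-1,j)-\gamma(i,j+1)+\gamma(i-1,j+1),
\end{equation}
and define $\mu^-$ in the same way from the transpose $\gamma^{\mathsf T}$. The \emph{local test} checks that all values of $\mu^+$ and $\mu^-$ are nonnegative. It takes $O(k^2)$ time. We have
\[
\mu^+(i,j)=\delta(i-1,j)+\delta(i,j+1)-\delta(i,j)-\delta(i-1,j+1),
\]
and the chords from $i-1$ to $j$ and from $i$ to $j+1$ meet. The same holds for $\mu^-$ with directions reversed. So a valid ordering passes the test. From now on we assume only that the test passes.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(i)] If $a'\le a\le b\le b'$, then $\gamma(a,b)\ge\gamma(a',b')\ge0$ and $\gamma(b,a)\ge\gamma(b',a')\ge 0$.
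\item[(ii)] If $s\le a$, then $\gamma(a,x)-\gamma(s,x)$ does not increase as $x$ goes from $a$ up to $k$. If $s\ge a$, it does not increase as $x$ goes from $a$ down to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le a\le b\le k$, telescoping gives
\[
\gamma(a,b)=\sum_{i=1}^{a}\sum_{j=b}^{k-1}\mu^+(i,j),\qquad
\gamma(b,a)=\sum_{i=1}^{a}\sum_{j=b}^{k-1}\mu^-(i,j).
\]
This proves (i). For $s\le a\le x$, the difference in (ii) is the sum of $\mu^+(i,j)$ over $s<i\le a$ and $j\ge x$. For $x\le a\le s$, it is the sum of $\mu^-(i,j)$ over $i\le x$ and $a\le j<s$.
\end{proof}

\subsection{Drawing the Graph}

\paragraph{The columns.} For each $x\in T$ we order $T$ from bottom to top. By Lemma~\ref{lem:mono}(i), the function $\gamma(\cdot,x)$ is largest at $x$ and is nonincreasing along each of the lists $(x-1,\dots,1)$ and $(x+1,\dots,k)$. Put $x$ at the bottom. Above it, merge the two lists by nonincreasing $\gamma(\cdot,x)$, breaking ties in favor of the first list. If $a$ has rank $y$ from the bottom, place a \emph{column vertex} $v(a,x)$ at the point $(x,y)$. Identify the terminal $x$ with $v(x,x)$. Add a \emph{column edge} from each column vertex to the one directly below it.

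\begin{observation}\label{obs:swap}
For $a<a'$ there is an $x^*$ with $a\le x^*<a'$ such that $a$ is below $a'$ in column $x$ if and only if $x\le x^*$.
\end{observation}
\begin{proof}
By construction, $a$ is below $a'$ for $x\le a$ and above $a'$ for $x\ge a'$. For $a<x<a'$, it is below exactly when $\gamma(a,x)\ge\gamma(a',x)$. On this range the left side is nonincreasing in $x$ and the right side is nondecreasing, by Lemma~\ref{lem:mono}(i).
\end{proof}

\paragraph{The curves.} \emph{Curve $a$} consists of the straight segments joining $v(a,1),\dots,v(a,k)$, each directed away from the terminal $a$. We make each crossing of two curves a \emph{crossing vertex}, and call the resulting pieces \emph{curve edges}. This defines the plane digraph $G$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=0.75cm,>=stealth,shorten >=2pt]
\foreach \x in {1,...,4}{
 \foreach \y in {2,3,4}{\draw[->,gray] (\x,\y)--(\x,\y-1);}
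 \foreach \y in {1,...,4}{\fill (\x,\y) circle (1.5pt);}
 \node[below] at (\x,1) {$\x$};}
\foreach \x/\y/\z in {1/1/3,2/3/3,3/3/4,2/1/2,3/2/3,3/1/2}{\draw[->,blue,thick] (\x,\y)--(\x+1,\z);}
\foreach \x/\y/\z in {2/1/2,3/1/2,2/2/3,4/1/4,3/4/4,2/4/4}{\draw[->,red,thick] (\x,\y)--(\x-1,\z);}
\end{tikzpicture}
\caption{The graph $G$ for $k=4$ when $\gamma(3,2)>\gamma(1,2)$. Rightward segments are blue and leftward segments are red. The six crossings are also vertices.}\label{fig}
\end{figure}

In the \emph{strip} between columns $x$ and $x+1$, the segment of curve $a$ points right if $a\le x$ and left otherwise. By Observation~\ref{obs:swap}, any two curves $a<a'$ cross exactly once, and they do so in a strip with $a\le x<a'$. Thus segments of the same direction in a strip are disjoint, and no three segments pass through one crossing. Also, $a$ is below $a'$ in column $x$ and $a'$ is below $a$ in column $x+1$. This gives the following.

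\begin{observation}\label{obs:up}
When two segments cross, each one, traversed in its own direction, passes from below the other to above it.
\end{observation}

The graph has $k^2+\binom k2$ vertices, $k(k-1)$ column edges and $k(k-1)+2\binom k2=2k(k-1)$ curve edges. Its degrees are at most $4$. The terminals lie in order on the line $y=1$, and the rest of the drawing lies above this line. So $G$ can be drawn in a disk following $\sigma$.

\paragraph{The weights.} We first assign \emph{provisional} weights $\hat w$. Curve edges get weight $0$. The column edge from $v(a,x)$ to $v(a',x)$ gets weight $\gamma(a',x)-\gamma(a,x)\ge0$. For each source $s$, define on column vertices
\[
f_s(v(a,x))=\max\{0,\ \gamma(a,x)-\gamma(s,x)\}.
\]
Next we reweight by a potential, as in~\cite{Joh77}. For a column vertex $u$, let
\[
\varphi(u)=\min_{s\in T}\{\delta(s,r)+f_s(u)\}.
\]
For a crossing vertex, let $\varphi$ be the minimum of $\varphi$ over its two in-neighbors. This is well defined, because the difference between the indices of the two crossing curves increases along every edge that joins two crossing vertices. The final weights are
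\[
w(u,v)=\hat w(u,v)+\varphi(u)-\varphi(v).
\]

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lem:pot}
Let $u,u'$ be column vertices and let $s\in T$. Every path from $u$ to $u'$ has provisional length at least $f_s(u')-f_s(u)$.
\end{lemma}
\begin{proof}
Along a column edge, $f_s$ grows by at most the provisional weight. It therefore suffices to show $f_s(u')\le f_s(u)$ for a path of curve edges whose internal vertices are all crossing vertices.

First suppose that the path is a whole rightward segment, from $v(a,x)$ to $v(a,x+1)$ with $a\le x$. There are three cases.
\begin{itemize}
\item If $s\le a$, the claim is Lemma~\ref{lem:mono}(ii).
\item If $a<s\le x+1$, then $\gamma(a,x+1)\le\gamma(s,x+1)$, so $f_s(u')=0$.
\item If $s>x+1$, then $\gamma(a,x+1)\le\gamma(a,x)$ and $\gamma(s,x+1)\ge\gamma(s,x)$.
\end{itemize}
A leftward segment from $v(a,x)$ to $v(a,x-1)$ is handled in the same way, with the cases $s\ge a$, $\;x-1\le s<a$ and $s<x-1$.

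In general the path stays in one strip. Let $S$ be the segment that contains its first edge, so that $u$ is the tail of $S$. By Observation~\ref{obs:up}, no edge leads from a point on or above $S$ to a point below $S$. Hence $u'$ is an endpoint of $S$ or lies above one in the same column. The function $f_s$ does not increase as we move up a column, and its value at both endpoints of $S$ is at most $f_s(u)$. So $f_s(u')\le f_s(u)$.
\end{proof}

\begin{lemma}\label{lem:correct}
The weights $w$ are nonnegative, and $\delta_G(s,t)=\delta(s,t)$ under $w$ for all $s,t\in T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pot}, any path between column vertices $u$ and $u'$ has provisional length at least $\varphi(u')-\varphi(u)$. So $w\ge0$ on edges between column vertices. On edges entering a crossing vertex, $w\ge 0$ by the definition of $\varphi$. Finally, consider an edge from a crossing vertex $z$ to a column vertex $u'$. We have $\varphi(z)=\varphi(u)$ for some column vertex $u$ that reaches $z$ by curve edges, and hence $\varphi(u')\le\varphi(u)=\varphi(z)$.

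Let $P_{st}$ be the path that follows curve $s$ to $v(s,t)$ and then descends to $t$. Its provisional length is $\gamma(t,t)-\gamma(s,t)=f_s(t)$. Since $f_s(s)=0$, Lemma~\ref{lem:pot} shows that it is a shortest path under $\hat w$, and hence under $w$. By~\eqref{eq:gamma},
\[
\delta(s,r)+f_s(t)=\delta(s,t)+\delta(t,r).
\]
Minimizing over $s$ gives $\varphi(t)=\delta(t,r)$ for each terminal $t$. The final length of $P_{st}$ is therefore $f_s(t)+\delta(s,r)-\delta(t,r)=\delta(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
If the local test fails, $\sigma$ is not valid. If it passes, Lemma~\ref{lem:correct} gives an embedding following $\sigma$, so $\sigma$ is valid. Each edge lies on some $P_{st}$, so its weight is at most $\delta(s,t)$. Integer distances give integer weights.

It remains to bound the running time. Each column is one merge, which takes $O(k)$ time. Suppose a segment has $i$ segments of the opposite direction below its tail and $j$ below its head. Then it crosses those of ranks $i+1,\dots,j$ from the bottom, in this order. So the edges and their rotations can be listed in time linear in their number. The value $\varphi(v(a,x))$ is the smaller of
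\[
\min_{s\text{ at or below }a}\delta(s,r)\qquad\text{and}\qquad
\gamma(a,x)+\min_{s\text{ above }a}\{\delta(s,r)-\gamma(s,x)\},
\]
where positions refer to column $x$. Two scans compute these values for a whole column. The crossing vertices are then processed in topological order. The total time is $O(k^2)$.
\end{proof}

\begin{corollary}\label{cor:local}
For a finite distance matrix, an ordering is valid if and only if it passes the local test.
\end{corollary}

\section{Finding the Ordering in Quadratic Time}\label{sec:order}

Let $\delta$ be finite. We assume that it has a valid ordering. If it does not, the algorithm below either fails or outputs an ordering that the local test rejects.

\subsection{The Setup}

Fix any root $r$, let $V=T\setminus\{r\}$, and define $\gamma$ by~\eqref{eq:gamma}. A linear order $u_1,\dots,u_n$ of a set $U\subseteq V$ is \emph{valid} if $u_1,\dots,u_n,r$ is valid for the restriction of $\delta$ to $U\cup\{r\}$. Restrictions and reversals of valid orders are valid.

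Put $u_0=u_{n+1}=r$, and associate with each interval $u_i,\dots,u_j$ the two values $\mu^\pm$ of~\eqref{eq:mu}. For one-element intervals they are nonnegative by the triangle inequality. So, by Corollary~\ref{cor:local}, the order is valid if and only if $\mu^\pm\ge0$ on all intervals with at least two elements.

A \emph{PQ-tree}~\cite{BL76} is a rooted ordered tree whose internal nodes have at least two children. It \emph{represents} all leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes. A linear order is \emph{Robinson} for a symmetric matrix $\eta$ if $\eta(a,c)\le\min\{\eta(a,b),\eta(b,c)\}$ whenever $a<b<c$. We use the following result, which is usually stated for a constant minus $\eta$.

\begin{theorem}[Pr\'ea and Fortin~\cite{PF14}; see also~\cite{CCNP}]\label{thm:PF}
Given a symmetric $n\times n$ matrix, in $O(n^2)$ time one can construct a PQ-tree that represents exactly its Robinson orders, or report that there are none.
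\end{theorem}

Let $\mathcal T$ be this tree for $\eta=\gamma+\gamma^{\mathsf T}$ on $V$. By Lemma~\ref{lem:mono}(i), it represents every valid order of $V$. Call $C\subseteq V$ a \emph{module} if, for each $x\in T\setminus C$, both $\gamma(x,\cdot)$ and $\gamma(\cdot,x)$ are constant on $C$.

\begin{lemma}\label{lem:module}
The leaf set $C$ of every node of $\mathcal T$ is a module.
\end{lemma}
\begin{proof}
Take a valid order of $V$ and some $x\in V\setminus C$. The set $C$ is an interval, and reversing it gives another Robinson order. So $\eta(x,\cdot)$ is both nonincreasing and nondecreasing along $C$. By Lemma~\ref{lem:mono}(i), its two summands are monotone along $C$ in the same direction. Hence both are constant. For $x=r$ both vanish.
\end{proof}

Let $C_1,\dots,C_m$ be a sequence of $m\ge2$ disjoint modules. Choose $q_h\in C_h$, and put $q_0=q_{m+1}=r$. Define the \emph{thresholds}
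\[
\theta_h^+=\gamma(q_{h-1},q_h)+\gamma(q_h,q_{h+1})-\gamma(q_{h-1},q_{h+1}),
\]
and define $\theta^-_h$ in the same way from $\gamma^{\mathsf T}$. An order of $C_h$ with first element $a$ and last element $b$ \emph{fits} if either $|C_h|=1$, or $\gamma(a,b)\ge\theta_h^+$ and $\gamma(b,a)\ge\theta_h^-$.

\begin{lemma}\label{lem:glue}
Let $\tau_h$ be an order of $C_h$ for each $h$. The concatenation $\tau_1\cdots\tau_m$ is valid if and only if $q_1,\dots,q_m$ is valid and every $\tau_h$ is valid and fits.
\end{lemma}
\begin{proof}
We evaluate $\mu^\pm$ on an interval $I=(u_i,\dots,u_j)$ of the concatenation, where $i<j$.
\begin{itemize}
\item Suppose $I$ intersects at least two of the modules but is not a union of them. Then $u_j,u_{j+1}$ lie in a module that contains neither $u_{i-1}$ nor $u_i$, or the mirror statement holds. The terms of~\eqref{eq:mu} cancel in pairs, so $\mu^\pm=0$.
\item If $I$ is a union of at least two modules, then $\mu^\pm$ equals its value on the corresponding interval of $q_1,\dots,q_m$.
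\item If $I\subsetneq C_h$, then $\mu^\pm$ equals its value in $\tau_h$. Indeed, at most one of $u_{i-1},u_{j+1}$ lies outside $C_h$. The two terms that involve it cancel, and in $\tau_h$ they are both zero.
\item If $I=C_h$, then $\mu^+=\gamma(u_i,u_j)-\theta_h^+$ and $\mu^-=\gamma(u_j,u_i)-\theta_h^-$.
\end{itemize}
This proves that the conditions are sufficient. The last case also shows that fitting is necessary, and the other conditions are necessary by restriction.
\end{proof}

\begin{lemma}\label{lem:flip}
If some valid order of $C_h$ fits, then for every valid order of $C_h$, either it or its reverse fits.
\end{lemma}
\begin{proof}
Let a valid order have distinct ends $a$ and $b$. By Lemma~\ref{lem:mono}(i), the sum $\gamma(a,b)+\gamma(b,a)$ is the minimum of $\eta$ over pairs of distinct elements of $C_h$. Likewise, $\min\{\gamma(a,b),\gamma(b,a)\}$ is the minimum of $\gamma$ over such pairs. So the two numbers $\gamma(a,b)$ and $\gamma(b,a)$ are the same for all valid orders, up to the exchange caused by reversal.
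\end{proof}

\subsection{The Algorithm and Its Correctness}

We process $\mathcal T$ from the leaves up, computing a valid order of the leaf set of each node. Consider a node whose children have leaf sets $C_1,\dots,C_m$ and computed orders $\tau_1,\dots,\tau_m$.
\begin{enumerate}
\item If it is a P-node and $m\ge3$, give $C_h$ the score $|\{j:\gamma(q_h,q_j)>\gamma(q_j,q_h)\}|$, and sort the children by score. Otherwise keep their sequence.
\item Compute the thresholds of this sequence, and reverse each $\tau_h$ that does not fit.
\item Output the concatenation.
\end{enumerate}

\begin{lemma}\label{lem:node}
If all the $\tau_h$ are valid, then the output is valid.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:glue} and~\ref{lem:flip}, it suffices to prove two facts about the sequence from Step~1: its representatives form a valid order, and each $C_h$ has some valid order that fits. Let $\sigma$ be a valid order of $V$. If the sequence agrees with $\sigma$ or with its reverse, both facts follow from Lemma~\ref{lem:glue}, applied to the restriction of that order. This covers Q-nodes and the case $m=2$.

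Now consider a P-node with $m\ge3$, and number its children according to $\sigma$. Every permutation of the $q_h$ is Robinson, so $\eta(q_i,q_j)$ is the same for all $i\ne j$. Let $\alpha=\gamma(q_1,q_m)$ and $\beta=\gamma(q_m,q_1)$. For $i<j$, Lemma~\ref{lem:mono}(i) gives $\gamma(q_i,q_j)\ge\alpha$ and $\gamma(q_j,q_i)\ge\beta$. These two values sum to $\alpha+\beta$, so equality holds in both.

If $\alpha\ne\beta$, the scores are strictly monotone, and sorting recovers the sequence of $\sigma$ or its reverse. If $\alpha=\beta$, then $\gamma(q_i,q_j)=\alpha$ for all $i\ne j$. Every sequence then has the same values $\mu^\pm$ on intervals with at least two elements, and all its thresholds equal $\alpha$. So the two facts, which hold for the sequence of $\sigma$, hold for every sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Building $\mathcal T$ takes $O(k^2)$ time. A node with $m$ children takes $O(m^2+k)$ time. There are fewer than $k$ internal nodes, and they have fewer than $2k$ children in total, so the total time is $O(k^2)$ on every input. By Lemma~\ref{lem:node}, the order computed at the root is valid whenever a valid order exists. Append $r$ and apply Theorem~\ref{thm:given}.
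\end{proof}

\section{OS Embedding with Infinite Distances}\label{sec:inf}

\subsection{Completing the Matrix for a Given Ordering}

Number $T$ according to $\sigma$, with root $r=k$. Let $W$ be the largest finite entry of $\delta$, and let $M=2k^2W+1$. We replace the infinite entries by finite ones while keeping $\sigma$ valid. A single large constant need not work.

Let $H$ be the digraph on $T$ with an edge of weight $\delta(a,b)$ for every finite entry, and with edges of weight $M$ in both directions between cyclically consecutive terminals. Its distance matrix $\delta_H$ is finite.

\begin{lemma}\label{lem:H}
If $\sigma$ is valid for $\delta$, then it is valid for $\delta_H$. Moreover, $\delta_H=\delta$ on the finite entries of $\delta$, and $\delta_H\ge M$ on the others.
\end{lemma}
\begin{proof}
The second statement follows from the triangle inequality and $M>W$. For the first, take shortest paths in $H$ for two chords that meet, and draw their edges as chords. The two drawings intersect. If the paths share a terminal, exchange their suffixes there. Otherwise an edge of one crosses an edge of the other. Neither edge joins consecutive terminals, so both have their weights from $\delta$. By~\eqref{eq:monge}, exchanging their heads does not increase the total length.
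\end{proof}

Computing all of $\delta_H$ directly would take cubic time. Instead we compute only its row and column at $r$, by two runs of Dijkstra's algorithm. For $a,b<k$, let
\[
\gamma_0(a,b)=\delta_H(a,r)+\delta_H(r,b)-\delta(a,b),
\]
which may be $-\infty$. For $a<b<k$, set
\begin{equation}\label{eq:closure}
\gamma'(a,b)=\max\bigl(\{0\}\cup\{\gamma_0(a',b'):1\le a'\le a,\ b\le b'<k\}\bigr).
\end{equation}
Define $\gamma'(b,a)$ in the same way from $\gamma_0^{\mathsf T}$. Put $\gamma'(a,a)=\gamma_0(a,a)$, and let $\gamma'$ vanish when an argument is $r$. Finally, let
\[
\delta'(a,b)=\delta_H(a,r)+\delta_H(r,b)-\gamma'(a,b).
\]
Two-dimensional prefix maxima give $\gamma'$, and hence $\delta'$, in $O(k^2)$ time.

\begin{lemma}\label{lem:complete}
If $\sigma$ is valid for $\delta$, then it is valid for $\delta'$. Moreover, $\delta'=\delta$ on the finite entries of $\delta$, and $\delta'\ge M$ on the others.
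\end{lemma}
\begin{proof}
Let $\gamma_H$ be obtained from $\delta_H$ by~\eqref{eq:gamma}. Then $\gamma_0\le\gamma_H$, with equality where $\delta$ is finite. By Lemmas~\ref{lem:H} and~\ref{lem:mono}(i), $\gamma_H$ is nonnegative and does not increase away from the diagonal. Hence $\gamma_0\le\gamma'\le\gamma_H$. Together with Lemma~\ref{lem:H}, this proves the second statement. The same argument shows that~\eqref{eq:closure} and its transposed version also hold for $a=b$.

Formula~\eqref{eq:gamma} applied to $\delta'$ gives $\gamma'$. By Corollary~\ref{cor:local} and symmetry, it remains to prove, for $1\le i\le j<k$, that
\[
\gamma'(i-1,j)+\gamma'(i,j+1)\le\gamma'(i,j)+\gamma'(i-1,j+1).
\]
If a term on the left is zero, this follows because $\gamma'$ is monotone and nonnegative. Otherwise the two terms equal $\gamma_0(a_1,b_1)$ and $\gamma_0(a_2,b_2)$, where $[a_1,b_1]\supseteq[i-1,j]$ and $[a_2,b_2]\supseteq[i,j+1]$. Let $[a_\cap,b_\cap]$ and $[a_\cup,b_\cup]$ be the intersection and the union of these two intervals. Then
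\[
\gamma_0(a_1,b_1)+\gamma_0(a_2,b_2)\le\gamma_0(a_\cap,b_\cap)+\gamma_0(a_\cup,b_\cup).
\]
Indeed, this is an identity if the intervals are nested. Otherwise their chords meet, and it is~\eqref{eq:monge}. The intersection contains $[i,j]$ and the union contains $[i-1,j+1]$, so~\eqref{eq:closure} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(1)]
Compute $\delta'$ and check the conclusions of Lemma~\ref{lem:complete}, using the local test for validity. If a check fails, $\sigma$ is not valid for $\delta$. Otherwise embed $\delta'$ by Theorem~\ref{thm:given}, and delete all edges of weight greater than $W$. The shortest paths for the finite entries of $\delta$ survive. Every surviving simple path has fewer than $2k^2$ edges, and so has length less than $M$. Hence no path survives for an infinite entry.
\end{proof}

In particular, we can test the validity of an ordering for any distance matrix in $O(k^2)$ time.

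\subsection{Finding the Ordering}

Let $\Gamma$ be the undirected graph on $T$ that joins $a$ and $b$ if $\delta(a,b)$ or $\delta(b,a)$ is finite. Concatenating valid orderings of the components of $\Gamma$ gives a valid ordering, since chords of different components then never meet. So we assume that $\Gamma$ is connected.

We use a directed form of the \emph{repelling pairs} of Chen, Pylyavskyy and Tan~\cite{CPT26}. Fix $s\ne t$ with $\delta(s,t)<\infty$. A pair $(a,b)$ of distinct terminals outside $\{s,t\}$ is \emph{repelled} if
\begin{equation}\label{eq:repel}
\delta(a,b)+\delta(s,t)<\delta(a,t)+\delta(s,b).
\end{equation}
View the repelled pairs as undirected edges on $T\setminus\{s,t\}$, and call the connected components the \emph{blocks} of $(s,t)$.

\begin{lemma}\label{lem:block}
In every valid ordering, every block $K$ is a set of cyclically consecutive terminals.
\end{lemma}
\begin{proof}
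No repelled chord crosses $st$, so $K$ lies in one of the two open arcs between $s$ and $t$. Suppose that $K$ is not consecutive in this arc. Since $K$ is connected, it contains a repelled pair $(a,b)$ with a terminal outside $K$ between $a$ and $b$. Let $X\neq\emptyset$ be the set of all terminals of the arc that lie between $a$ and $b$ and are not in $K$.

We claim that $\delta(u,t)=\infty$ for every $u\in X$. Otherwise, as $ut$ crosses $ab$, we have $\delta(a,t)+\delta(u,b)\le\delta(a,b)+\delta(u,t)<\infty$. Combining this with~\eqref{eq:repel} gives
\[
\delta(u,b)+\delta(s,t)\le\delta(u,t)+\delta(a,b)+\delta(s,t)-\delta(a,t)<\delta(u,t)+\delta(s,b).
\]
So $(u,b)$ is repelled, which contradicts $u\notin K$. Reversing all directions shows in the same way that $\delta(s,u)=\infty$.

Since $\Gamma$ is connected, some $u\in X$ is adjacent to some $z\notin X$. By the same symmetry, we may assume that $\delta(u,z)<\infty$. If $z\in K$, put $y=z$. Otherwise $uz$ crosses $ab$, so $\delta(u,b)<\infty$ by~\eqref{eq:monge}, and we put $y=b$. In both cases $y\in K$ and $\delta(u,y)<\infty=\delta(u,t)$. Thus $(u,y)$ is repelled, which again contradicts $u\notin K$.
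\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(2)]
Fix a root $r$. We maintain a PQ-tree on $T\setminus\{r\}$ that represents all valid orders, and possibly others. Initially it is a single P-node. Given a set $S$, the reduction of Booth and Lueker~\cite{BL76} takes $O(k)$ time and keeps exactly those represented orders in which $S$ is consecutive, or reports that there are none.

In each round, take a represented order $\tau$, append $r$, and test it. If it is valid, we are done by part~(1). Otherwise we find a violation of~\eqref{eq:monge} as follows. While at least five terminals remain, split them into five nearly equal parts. A violation involves at most four terminals, so the ordering stays invalid after the deletion of some part. Find such a part by testing, and delete it. The sizes decrease geometrically, so this takes $O(k^2)$ time.

If the violation is a triangle inequality, reject $\delta$. Otherwise it consists of crossing chords $st$ and $ab$ that satisfy~\eqref{eq:repel}. Compute the block $K$ of $(s,t)$ that contains $a$ and $b$, in $O(k^2)$ time. Let $S$ be whichever of $K$ and $T\setminus K$ avoids $r$. Reduce the tree by $S$, and reject if no order is left. By Lemma~\ref{lem:block}, no valid order is lost.

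It remains to count the rounds. The block $K$ contains $a$ and $b$ but neither $s$ nor $t$, so $S$ is not consecutive in $\tau$. Some three leaves witness this. A uniformly random represented order arises from independent uniform choices at the nodes. The relative order of three leaves is determined by three children of one node, or by two children at each of two nodes. So a random represented order agrees with $\tau$ on the witnesses with probability at least $1/6$. Each round thus removes at least a sixth of the orders. There are $O(\log k!)=O(k\log k)$ rounds, each taking $O(k^2)$ time.
\end{proof}

\section{Application: Exact Emulators for Planar Digraphs}

\begin{proof}[Proof of Theorem~\ref{thm:emulator}]
Let $L$ exceed the total edge weight. Add a cycle through the terminals along the boundary, and then add the reverse of every edge, giving all new edges weight $L$. Discard the components that contain no terminal. The result is a strongly connected planar digraph with all terminals on its outer face.

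After $O(n\log n)$ preprocessing time, Klein's algorithm~\cite{Kle05} reports the distance from any vertex of the outer face to any other vertex in $O(\log n)$ time. Query all terminal pairs, and replace each answer that is at least $L$ by $\infty$. This gives the terminal distances of the original graph. Now apply Theorem~\ref{thm:inf}(1) with the given boundary ordering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL76} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.}, 13(3):335--379, 1976.

\bibitem{CCNP} M.~Carmona, V.~Chepoi, G.~Naves, and P.~Pr\'ea. Modules and PQ-trees in Robinson spaces. arXiv:2306.08800.

\bibitem{CO20} H.-C. Chang and T.~Ophelders. Planar emulators for Monge matrices. In \emph{CCCG}, pages 141--147, 2020.

\bibitem{CPT26} Y.~Chen, P.~Pylyavskyy, and Z.~Tan. Paths and intersections: Repelling pairs. arXiv:2607.02883, 2026.

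\bibitem{CT25} Y.~Chen and Z.~Tan. Paths and intersections: Characterization of quasi-metrics in directed Okamura-Seymour instances. In \emph{SODA}, 2025. arXiv:2410.19246.

\bibitem{CFT96} G.~Christopher, M.~Farach, and M.~Trick. The structure of circular decomposable metrics. In \emph{ESA}, 1996.

\bibitem{DRW98} V.~G. Deineko, R.~Rudolf, and G.~J. Woeginger. Sometimes travelling is easy: The master tour problem. \emph{SIAM J. Discrete Math.}, 11(1):81--93, 1998.

\bibitem{DKK26} A.~Dhar, D.~Kar, S.~Kisfaludi-Bak, H.~Le, B.~Lewandowski, and K.~W\c{e}grzycki. Metric planarity testing is hard. arXiv:2610.15682, 2026.

\bibitem{HT74} J.~Hopcroft and R.~Tarjan. Efficient planarity testing. \emph{J. ACM}, 21(4):549--568, 1974.

\bibitem{HLST88} C.~A.~J. Hurkens, L.~Lov\'asz, A.~Schrijver, and \'E.~Tardos. How to tidy up your set-system? In \emph{Combinatorics (Eger, 1987)}, pages 309--314. North-Holland, 1988.

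\bibitem{Joh77} D.~B. Johnson. Efficient algorithms for shortest paths in sparse networks. \emph{J. ACM}, 24(1):1--13, 1977.

\bibitem{Kle05} P.~N. Klein. Multiple-source shortest paths in planar graphs. In \emph{SODA}, pages 146--155, 2005.

\bibitem{LTY26} H.~Le, H.~Tierno, and S.~Yang. Planar embedding of Okamura-Seymour quasimetrics in polynomial time with an application to distributed SSSP. arXiv:2606.31192, 2026.

\bibitem{LTZ25} G.~Z. Li, Z.~Tan, and T.~Zhang. Paths and intersections: Exact emulators for planar graphs. In \emph{FOCS}, pages 1903--1926, 2025.

\bibitem{PF14} P.~Pr\'ea and D.~Fortin. An optimal algorithm to recognize Robinsonian dissimilarities. \emph{J. Classification}, 31(3):351--385, 2014.

\bibitem{Sen26} S.~Senge. Exact shortest paths and maximum flow in planar networks in the CONGEST model. arXiv:2611.02256, 2026.

\end{thebibliography}

\appendix
\section{A Lower Bound on the Number of Edges}\label{app}

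Chang and Ophelders~\cite{CO20} show that quadratic size is necessary for undirected planar embeddings. The following standard dimension count applies to arbitrary digraphs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=k(k-1)$ and $L=2^{N^2}$. On $T=\{1,\dots,k\}$, define $\delta_0(a,b)=g(|a-b|)$, where $g(x)=x(k-x)$. Since $g(x)=g(k-x)$, every value $\mu^\pm$ of $\delta_0$ has the form $2g(x+1)-g(x)-g(x+2)=2$.

Consider the $(L+1)^N$ matrices $L\delta_0+E$, where $E$ has zero diagonal and its other entries lie in $\{0,\dots,L\}$. Each of them has $\mu^\pm\ge2L-2L=0$, and so is an OS quasimetric by Section~\ref{sec:given}.

Suppose that a digraph with fewer than $N$ edges realizes one of these matrices. Fix a simple shortest path for each ordered pair of terminals. The vector of the $N$ distances then lies in the column space of an $N\times(N-1)$ matrix with entries in $\{0,1\}$. There are at most $L$ such matrices. Each column space lies in a hyperplane, and so contains at most $(L+1)^{N-1}$ of our vectors. Since $L(L+1)^{N-1}<(L+1)^N$, some matrix in the family has no realization with fewer than $N$ edges.
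\end{proof}

\end{document}
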